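\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\V}{\mathfrak V}
\newcommand{\kk}{\Bbbk}
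\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\SemiEx}{\mathbf{SemiEx}}
\newcommand{\HomCat}{\mathbf{HomCat}}
\newcommand{\PreAb}{\mathbf{PreAb}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Nsb}{Nsb}
\DeclareMathOperator{\Nim}{Nim}
\DeclareMathOperator{\Ncm}{Ncm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Exactness of 2-categories of semiexact categories]{Exactness of 2-categories of categories with kernels and cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the classes of pointed categories with kernels and cokernels, closed under subcategories and quotients, that form $2$-homological $2$-categories in the sense of Caviglia, Janelidze, Mesiti and Reimaa. We first show, with no exactness hypothesis, that quotients always exist and are ordinary localizations. We then characterize the remaining axioms one at a time. The $2$-kernels of such a class compose if and only if kernels and cokernels compose in each member. The class satisfies the $2$-dimensional homology axiom if and only if each member satisfies a weak form of Grandis's homology axiom. Hence it is $2$-homological if and only if all its members are homological, and this happens exactly when it omits three finite categories. The same classification holds for preabelian categories over a field, where it singles out the quasi-abelian ones. It fails over the integers.
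\end{abstract}
\maketitle

\section*{Introduction}

Serre subcategories and Serre quotients behave like kernels and cokernels of exact functors. Grandis made this precise for abelian and Puppe exact categories \cite{Grandis92,Grandis13}. Caviglia, Janelidze, Mesiti and Reimaa \cite{CJMR} gave the statement a $2$-dimensional form by introducing $2$-homological $2$-categories. Among categories with kernels and cokernels, their main theorem reaches the di-exact homological ones, and they conjecture that it extends to all pointed homological categories \cite[Conjecture~11.7]{CJMR}.

In this paper we find the exact range of that theorem. We start from all pointed categories with kernels and cokernels, which we call semiexact, and ask what each $2$-dimensional axiom requires of them. Existence of $2$-kernels and $2$-cokernels requires nothing, and neither does composition of $2$-cokernels. For a class closed under subcategories and quotients, composition of $2$-kernels is \emph{equivalent} to composition of kernels and of cokernels in the members. The homology axiom is \emph{equivalent} to a weak homology axiom in the members. So the class is $2$-homological precisely when its members are homological. The conjecture is one direction of this last equivalence, for one class. The separate axioms hold well beyond homological categories: the homology axiom, for instance, holds for a class containing every small semi-abelian category, although kernels need not compose there. The obstructions are three finite categories, which play the part of Dedekind's pentagon in the theory of modular lattices.

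The quotients in \cite{CJMR} come from a calculus of three-arrow fractions, and that calculus depends on di-exactness. We work with arbitrary zigzags instead. A zigzag acts on normal subobjects modulo the morphisms being killed, and we show that it can be restricted functorially to any pair of normal subobjects related by this action. This one construction gives the kernels of the localization and the full faithfulness of nested quotients.

Several ingredients are borrowed. The one-dimensional axioms, and the passage from a category to its posets of normal subobjects with their Galois connections, are due to Grandis \cite{Grandis92,Grandis13}. Saturated subcategories come from \cite{CJMR}. So does the reduction of the $2$-dimensional axioms to statements about successive and nested quotients \cite[Theorem~4.2]{CJMR}. The homology axiom without the composition axioms is studied as \emph{homological self-duality} by Peschke and Van der Linden \cite{PV} and by Afsa \cite{Afsa}. Caviglia, Mesiti and Van der Linden \cite{CMV} show that its $2$-dimensional form is equivalent to a Pure Snake Lemma. Our localization theorem is a self-dual analogue of B\'enabou's description of left exact localizations \cite{Benabou}. For additive quotients under stronger hypotheses, including quotients of quasi-abelian categories, see \cite{HR} and \cite[Section~2]{BR}. Our use of algebras of global dimension two to produce preabelian categories follows Rump \cite{Rump}.

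Section~\ref{sec:setting} fixes the terminology and states the results. Section~\ref{sec:localization} proves the localization theorem, and Section~\ref{sec:quotients} deduces the existence and composition of $2$-cokernels. Sections~\ref{sec:composition} and~\ref{sec:homology} treat composition of $2$-kernels and the homology axiom; each gives first the positive result and then the obstruction. Section~\ref{sec:classification} assembles the classification. Section~\ref{sec:linear} proves its linear version over a field and gives the counterexample over the integers.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The setting and the precise statements}\label{sec:setting}

\subsection{Semiexact categories and their axioms}

A \emph{semiexact category} is a small category with a zero object in which every morphism has a kernel and a cokernel. These are the pointed semiexact categories of Grandis and the z-exact categories of \cite{PV}. A functor is \emph{exact} if it preserves zero objects, kernels and cokernels. Semiexact categories, exact functors and all natural transformations form a $2$-category $\SemiEx$.

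We write $\ker f$, $\coker f$ for morphisms and $\Ker f$, $\Coker f$ for objects. The following facts and their duals are used without comment. A kernel is a kernel of its own cokernel. An epic kernel is invertible. If $mk$ is a kernel and $m$ is monic, then $k$ is a kernel \cite[Lemma~2.4]{CJMR}.

A \emph{normal subobject} of $X$ is a kernel $x\colon|x|\to X$, and we write $c_x\colon X\to X/x$ for its cokernel. Up to isomorphism these form a poset $\Nsb(X)$ with least element $0$ and greatest element $1$. For $f\colon X\to Y$ put $f_*x=\ker(\coker(fx))$ and $f^*y=\ker(c_yf)$. Then
\[
 f_*x\le y\iff c_yfx=0\iff x\le f^*y .
\]
Since $f^*y$ is the pullback of $y$ along $f$, both operations are functorial in $f$. Exact functors commute with both. The \emph{restriction} $f|_x\colon|x|\to|f_*x|$ is the morphism induced by $f$. Its dual, a \emph{corestriction}, is the induced morphism $X/f^*y\to Y/y$.

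Put $\Ncm f=\Coker(\ker f)$ and $\Nim f=\Ker(\coker f)$. A morphism is \emph{normal} if it is a cokernel followed by a kernel. We call it \emph{subnormal} if it is a finite composite of cokernels followed by a finite composite of kernels. A \emph{nested composite} is a composite $ck$ of a kernel $k$ and a cokernel $c$ with $\ker c\le k$. We consider three self-dual axioms:
\begin{enumerate}[leftmargin=20mm]
\item[(ex2)] kernels are closed under composition, and so are cokernels;
\item[(ex3)] every nested composite is normal;
\item[(ex3w)] every nested composite is subnormal.
\end{enumerate}
A semiexact category is \emph{homological} if it satisfies (ex2) and (ex3). These categories form the full sub-$2$-category $\HomCat$. Under (ex2), subnormal means normal, so (ex3w) and (ex3) agree.

\subsection{Two-dimensional axioms and hereditary classes}

We regard a class $\V$ of semiexact categories containing the zero category as a full sub-$2$-category of $\SemiEx$. An exact functor is \emph{null} if all its values are zero. A null functor is a zero object of its hom-category, so $\V$ is $2$-pointed in the sense of \cite[Definition~1.1]{CJMR}.

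A \emph{$2$-kernel} of $F\colon\C\to\D$ in $\V$ is a $1$-cell $\mathcal K\to\C$ that induces, for every $\mathcal X\in\V$, an equivalence from $\V(\mathcal X,\mathcal K)$ to the full subcategory of $\V(\mathcal X,\C)$ on the $G$ with $FG$ null. The definition of a \emph{$2$-cokernel} is dual. By \cite[Definition~1.6]{CJMR}, $\V$ is \emph{$2$-homological} if the following hold:
\begin{enumerate}[label=(H\arabic*),leftmargin=20mm]
\item all $2$-kernels and $2$-cokernels exist;
\item $2$-kernels compose, and $2$-cokernels compose;
\item whenever the $2$-kernel of a $2$-cokernel $e$ factors through a $2$-kernel $m$, the composite $em$ is isomorphic to a $2$-cokernel followed by a $2$-kernel.
\end{enumerate}
Under (H1), a $2$-kernel is a $2$-kernel of its $2$-cokernel, and dually \cite[Proposition~1.10]{CJMR}.

The \emph{annihilator} $\Ker F$ of an exact functor $F\colon\C\to\D$ is the full subcategory on the objects that $F$ sends to zero. A \emph{normal subcategory} is an annihilator. It is closed under kernels and cokernels, and is therefore semiexact. Exact functors and natural transformations with values in $\Ker F$ factor uniquely through it, so its inclusion is a $2$-kernel of $F$. A \emph{quotient} of $\C$ is the codomain of a $2$-cokernel in $\SemiEx$ with domain $\C$.

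An \emph{embedding} is a faithful and conservative exact functor. This is our equivalence-invariant notion of subcategory; embeddings need not be full.

\begin{definition}
A nonempty class of semiexact categories is \emph{closed} if it is closed under equivalences, normal subcategories and quotients. It is \emph{hereditary} if it is closed and contains every semiexact category that embeds in one of its members.
\end{definition}

\subsection{The forbidden categories and the main results}

Let $\Pc$ and $\Rc$ be the categories generated by a zero object and the diagrams
\[
\Pc\colon\quad
\begin{tikzcd}[column sep=small]
K\ar[r]&U\ar[r]\ar[d]&Y\ar[r]&Z\\
&A
\end{tikzcd}
\qquad\qquad
\Rc\colon\quad
\begin{tikzcd}[column sep=small]
K\ar[r]&U\ar[rr]\ar[d]&&Y\ar[d]\\
&A\ar[r,"w"]&H\ar[r]&B\ar[r]&Z
\end{tikzcd}
\]
with the following relations. In $\Pc$, the composites $K\to U\to A$ and $U\to Y\to Z$ are zero. In $\Rc$, the rectangle commutes and the composites $K\to U\to A$ and $H\to B\to Z$ are zero. Both are semiexact; their kernels and cokernels are listed in \eqref{eq:Ptable} and \eqref{eq:Ttable}.

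\begin{maintheorem}\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Every closed class, in particular $\SemiEx$, satisfies \textup{(H1)}, and its $2$-cokernels compose. They are ordinary localizations, up to equivalence.
\item For a hereditary class $\V$, the three conditions in each row of the following table are equivalent.
\begin{center}\upshape\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
The $2$-category $\V$ & Every member of $\V$ & $\V$ contains none of\\
\midrule
satisfies (H2) & satisfies (ex2) & $\Pc$, $\Pc\op$\\
satisfies (H3) & satisfies (ex3w) & $\Rc$\\
is $2$-homological & is homological & $\Pc$, $\Pc\op$, $\Rc$\\
\bottomrule
\end{tabular}\smallskip
\end{center}
The second column implies the first for every closed class.
\item Over a field, \textup{(A)} and \textup{(B)} hold for classes of linear preabelian categories, with linear functors and with the forbidden categories replaced by their linearizations. In particular, a hereditary class of this kind is $2$-homological if and only if its members are quasi-abelian. Over $\mathbb Z$ this equivalence is false.
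\end{enumerate}
\end{maintheorem}

Part (A) is Theorem~\ref{thm:quotients}, part (B) is Theorem~\ref{thm:classification}, and part (C) is proved in Section~\ref{sec:linear}.

\section{Localization of semiexact categories}\label{sec:localization}

Throughout this section $\C$ is an arbitrary semiexact category.

\subsection{Normal subobjects modulo an ideal}

\begin{definition}
Let $I$ be a class of morphisms that contains the zero morphisms and is closed under composition with arbitrary morphisms on either side. We call $I$ an \emph{admissible ideal} if, for every $f\in I$,
\[
 g\circ\ker f\in I\ \Longrightarrow\ g\in I,
 \qquad
 (\coker f)\circ h\in I\ \Longrightarrow\ h\in I .
\]
For normal subobjects $x,y$ of the same object, write $x\lesssim y$ if $c_yx\in I$.
\end{definition}

\begin{lemma}\label{lem:ideal}
For an admissible ideal, $\lesssim$ is a preorder containing $\le$, and for every $f\colon X\to Y$,
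\begin{equation}\label{eq:galois}
 f_*x\lesssim y\iff c_yfx\in I\iff x\lesssim f^*y .
\end{equation}
\end{lemma}
\begin{proof}
If $x\le y$ then $c_yx=0\in I$. Suppose $x\lesssim y\lesssim z$, and put $u=\ker(c_yx)$. Then $xu$ factors through $y$, so $c_zxu\in I$. Admissibility gives $c_zx\in I$.

Since $fx$ factors through $f_*x$, the first condition in \eqref{eq:galois} implies the second. Conversely, let $g=c_yfx\in I$. The morphism $(\coker g)c_y$ kills $fx$, and hence kills $f_*x$. Admissibility gives $c_y\circ f_*x\in I$. The other equivalence is dual.
\end{proof}

Write $\Lambda(X)$ for the poset of classes $[x]$ of this preorder. By \eqref{eq:galois}, each $f$ induces a Galois connection $f_*\dashv f^*$ between $\Lambda(X)$ and $\Lambda(Y)$. Moreover, $f\in I$ if and only if $f_*[1]=[0]$.

\subsection{Exact classes}

\begin{definition}
A class $W$ of morphisms is \emph{exact} if it contains the isomorphisms, is closed under composition, and has the following property: whenever $bf=f'a$ with $a,b\in W$, the induced morphisms $\Ker f\to\Ker f'$ and $\Coker f\to\Coker f'$ lie in $W$.
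\end{definition}

We call such an equation a square $(a,b)\colon f\to f'$. The notion of exact class is self-dual and stable under intersections. The morphisms inverted by an exact functor form an exact class.

\begin{lemma}\label{lem:exactclass}
Let $W$ be an exact class.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\ker f\in W$ if and only if $\coker f\in W$. The morphisms $f$ with this property form an admissible ideal $I_W$.
\item All restrictions and corestrictions of members of $W$ lie in $W$.
\item For $w\colon X\to Y$ in $W$, the maps $w_*$ and $w^*$ are mutually inverse isomorphisms between the posets $\Lambda(X)$ and $\Lambda(Y)$ defined by $I_W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $w\in W$, the square $(w,1)\colon gw\to g$ induces $t\in W$ with $t\circ\coker(gw)=\coker g$. Together with its dual, this gives
\begin{equation}\label{eq:cancel}
 \coker(gw)\in W\Rightarrow\coker g\in W,
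 \qquad
 \ker(wh)\in W\Rightarrow\ker h\in W .
\end{equation}
Suppose $\ker f\in W$. Taking $w=\ker f$ and $g=af$, so that $gw=0$, we get $\coker(af)\in W$ for every $a$. Dually, $\coker f\in W$ implies $\ker(fb)\in W$ for every $b$. Hence the two conditions agree and define an ideal. It is admissible by \eqref{eq:cancel}.

(ii) The square $(1,w)\colon x\to wx$ induces $w'\colon X/x\to Y/w_*x$ in $W$. The square $(w,w')\colon c_x\to c_{w_*x}$ then induces $w|_x$ on kernels. Corestrictions are dual.

(iii) Put $x'=w^*w_*x$. Then $w'c_xx'=c_{w_*x}wx'=0$, so $c_xx'\in I_W$ by \eqref{eq:cancel}. Thus $x\le x'\lesssim x$, and $w^*w_*$ is the identity of $\Lambda(X)$. The other composite is dual.
\end{proof}

\subsection{Restriction of zigzags}

Fix an exact class $W$, with its ideal $I_W$ and posets $\Lambda(X)$, and a subclass $G\subseteq W$. Let
\[
 q\colon\C\longrightarrow\Loc=\C[G^{-1}]
\]
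be the ordinary localization \cite{GZ}, taken to be the identity on objects. Every morphism of $\Loc$ is a composite of morphisms $qf$ and $(qw)^{-1}$ with $w\in G$. A family of morphisms that is natural for $qw$ is also natural for $(qw)^{-1}$, so precomposition with $q$ is fully faithful on functor categories.

By Lemma~\ref{lem:exactclass}(iii), direct and inverse images extend functorially to $\Loc$. So every $\varphi\colon X\to Y$ in $\Loc$ has maps $\varphi_*$ and $\varphi^*$ between $\Lambda(X)$ and $\Lambda(Y)$. They satisfy $\varphi_*\dashv\varphi^*$, since this holds for the generators.

The next lemma is used twice: with $\M=\C$ to construct kernels in $\Loc$, and with a smaller $\M$ to prove the homology axiom.

\begin{lemma}[Restriction lemma]\label{lem:restriction}
Let $\M=\Ker E$, where $E$ is an exact functor on $\C$ that inverts $W$. Let $T\colon\M\to\D$ be any functor that inverts
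\begin{enumerate}[label=\textup{(\alph*)}]
\item every kernel that belongs to $W$ and has both ends in $\M$;
\item every restriction $w|_x$ with $w\in G$ and $|x|\in\M$.
\end{enumerate}
Then there is a unique family of morphisms $T(\varphi;x,y)\colon T|x|\to T|y|$, indexed by the $\varphi\colon X\to Y$ in $\Loc$ and the normal subobjects $x$ of $X$ and $y$ of $Y$ with $|x|,|y|\in\M$ and $\varphi_*[x]\le[y]$, such that
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=14mm]
\item $T(\psi\varphi;x,z)=T(\psi;y,z)\,T(\varphi;x,y)$ whenever the right side is defined;
\item $T(qf;x,y)=Tg$ whenever $fx=yg$ in $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E$ inverts $W$, a member of $W$ with one end in $\M$ has both ends there, and $E$ sends $I_W$ to zero morphisms. Thus $x\lesssim y$ implies $Ex\le Ey$. The condition $|x|\in\M$, which says $Ex=0$, therefore depends only on $[x]$. It defines a subposet $\Lambda_\M(X)\subseteq\Lambda(X)$. Direct images preserve these subposets because $E(f_*x)=(Ef)_*Ex$. For $w\in W$ the map $w_*$ is an isomorphism between them, because $w|_x\in W$.

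\smallskip\noindent\emph{Morphisms of $\C$.}
Let $f_*x\lesssim y$ with $|x|,|y|\in\M$. Then $u=\ker(c_yfx)$ lies in $W$, so $Tu$ is invertible by (a). Write $fxu=yv$ and put
\[
 T_0(f;x,y)=Tv\,(Tu)^{-1}.
\]
Suppose also that $fxu_1=yv_1$, where $u_1$ is a morphism of $\M$ inverted by $T$. Then $u_1=ut$ and $v_1=vt$ for some $t$, and $Tt$ is invertible. Hence
\begin{equation}\label{eq:anyroof}
 T_0(f;x,y)=Tv_1\,(Tu_1)^{-1}.
\end{equation}
Taking $u_1=1$ gives (R2) for $T_0$.

For (R1), let $u',v'$ be the morphisms defining $T_0(g;y,z)$. The kernel $u''=\ker(c_zgyv)$ lies in $W$, because $c_zgy\in I_W$, and $vu''=u't$ for some $t$. Then $gfxuu''=zv't$, and \eqref{eq:anyroof} gives
\[
 T_0(gf;x,z)=Tv'\,Tt\,(Tu'')^{-1}(Tu)^{-1}
 =Tv'\,(Tu')^{-1}\,Tv\,(Tu)^{-1},
\]
as required. In particular $T_0(1;x,x')$ is invertible when $[x]=[x']$.

\smallskip\noindent\emph{Extension to $\Loc$.}
Let $\Gamma$ be the category of pairs $(P,J)$, where $P$ is a poset and $J\colon P\to\D$ is a functor. A morphism $(P,J)\to(P',J')$ consists of a monotone map $\lambda\colon P\to P'$ and a natural transformation $\theta\colon J\Rightarrow J'\lambda$. It is invertible if $\lambda$ and $\theta$ are.

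Choose a representative $\hat\xi$ of each $\xi\in\Lambda_\M(X)$, and define
\[
 J_X(\xi)=T|\hat\xi|,\qquad
 J_X(\xi\le\eta)=T_0(1_X;\hat\xi,\hat\eta),\qquad
 \theta^f_\xi=T_0\bigl(f;\hat\xi,\widehat{f_*\xi}\bigr).
\]
By the first step, $X\mapsto(\Lambda_\M(X),J_X)$ and $f\mapsto(f_*,\theta^f)$ define a functor $\C\to\Gamma$. For $w\in G$ we have
\[
 \theta^w_\xi=T_0\bigl(1;w_*\hat\xi,\widehat{w_*\xi}\bigr)\circ T\bigl(w|_{\hat\xi}\bigr),
\]
which is invertible by (b). So the functor inverts $G$ and extends to a functor $\varphi\mapsto(\varphi_*,\theta^\varphi)$ on $\Loc$. With $\xi=[x]$, put
\[
 T(\varphi;x,y)=T_0\bigl(1;\widehat{\varphi_*\xi},y\bigr)\circ\theta^\varphi_\xi\circ T_0(1;x,\hat\xi).
\]
For $\varphi=qf$ this is $T_0(f;x,y)$, which gives (R2). Condition (R1) follows from naturality of $\theta^\psi$ for the inequality $\varphi_*\xi\le[y]$ and the equation $\theta^{\psi\varphi}_\xi=\theta^\psi_{\varphi_*\xi}\theta^\varphi_\xi$.

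\smallskip\noindent\emph{Uniqueness.}
With $u,v$ as in the first step, (R1) and (R2) force
\[
 T(qf;x,y)\,Tu=T(q(fxu);1,y)=Tv .
\]
This determines $T(qf;x,y)$. For $w\in G$ and $[y]=w_*[x]$, the morphism $T((qw)^{-1};y,x)$ must be the inverse of $T(qw;x,y)$. Now write $\varphi$ as a composite of generators and insert representatives of the successive direct images of $[x]$. Then (R1) determines $T(\varphi;x,y)$.
\end{proof}

\subsection{The localization theorem}

Call $G\subseteq W$ \emph{sufficient} if it contains every kernel and every cokernel that belongs to $W$, and if all restrictions and corestrictions of its members are composites of its members. This condition is self-dual. By Lemma~\ref{lem:exactclass}(ii), $W$ itself is sufficient.

\begin{theorem}\label{thm:localization}
Let $W$ be an exact class in a semiexact category $\C$, let $G\subseteq W$ be sufficient, and let $q\colon\C\to\Loc=\C[G^{-1}]$ be the localization.
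\begin{enumerate}[label=\textup{(\roman*)}]
\item The category $\Loc$ is semiexact and $q$ is exact.
\item We have $qf=0$ if and only if $f\in I_W$. In particular, $qX\cong0$ if and only if $0\to X$ lies in $W$.
\item The assignment $[x]\mapsto qx$ is an isomorphism $\Lambda(X)\to\Nsb(qX)$.
\item For every semiexact $\D$, precomposition with $q$ identifies $\SemiEx(\Loc,\D)$ with the full subcategory of $\SemiEx(\C,\D)$ on the functors that invert $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
The morphisms $q(0\to X)$ are natural on $\C$, hence on $\Loc$. Naturality for $\varphi\colon q0\to qX$ reads $\varphi=q(0\to X)$. So $q0$ is initial, and dually it is terminal.

Apply Lemma~\ref{lem:restriction} with $E$ null, $\M=\C$ and $T=q$. The assignment $\varphi\mapsto q(\varphi;1,1)$ is an endofunctor of $\Loc$ fixing every $qf$, so it is the identity. Also $q(1_X;x,1)=qx$ by (R2). Computing $q(\varphi;x,1)$ in two ways with (R1), we obtain
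\begin{equation}\label{eq:restrict}
 q(\varphi;1,1)=\varphi,\qquad \varphi\circ qx=qy\circ q(\varphi;x,y).
\end{equation}

\smallskip\noindent\emph{Zero morphisms.}
We claim that
\begin{equation}\label{eq:zero}
 \varphi=0\iff\varphi_*[1]=[0].
\end{equation}
A zero morphism of $\Loc$ is the image of a zero morphism of $\C$, which gives one implication. For the other, use \eqref{eq:restrict} with $x=1$ and $y=0$. Taking $\varphi=qf$ proves (ii).

\smallskip\noindent\emph{Kernels.}
Let $x$ be a normal subobject, and let $\alpha$ be a morphism of $\Loc$ with codomain $|x|$. By (R1) and (R2),
\[
 q(qx\circ\alpha;1,x)=q(qx;1,x)\,q(\alpha;1,1)=\alpha .
\]
Thus $\alpha$ is determined by $qx\circ\alpha$, and $qx$ is monic.

Given $\varphi\colon X\to Y$, choose $x$ with $[x]=\varphi^*[0]$. By \eqref{eq:zero} and adjointness, $\varphi\psi=0$ if and only if $\psi_*[1]\le[x]$. This inequality holds for $\psi=qx$. Whenever it holds, $\psi=qx\circ q(\psi;1,x)$ by \eqref{eq:restrict}. Therefore
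\begin{equation}\label{eq:kernel}
 \ker\varphi=qx\quad\text{whenever}\quad[x]=\varphi^*[0].
\end{equation}
For $\varphi=qf$ we may take $x=\ker f$, so $q$ preserves kernels. Duality gives the cokernels and completes (i).

By \eqref{eq:kernel}, every normal subobject of $qX$ has the form $qx$. Moreover, $qx\le qy$ means $q(c_yx)=0$, which by (ii) means $x\lesssim y$. This proves (iii).

\smallskip\noindent\emph{The universal property.}
Let $F\colon\C\to\D$ be exact and invert $G$, and write $F=\overline Fq$. It remains to show that $\overline F$ is exact. It preserves the zero object, so by (ii) the functor $F$ kills $I_W$. Hence $[x]\mapsto Fx$ is a well-defined map $\Lambda(X)\to\Nsb(FX)$. These maps carry $\varphi^*$ to $(\overline F\varphi)^*$ when $\varphi=qf$. They therefore do so for the inverses $(qw)^{-1}$, and hence for all $\varphi$. With $x$ as in \eqref{eq:kernel},
\[
 \overline F(\ker\varphi)=Fx=(\overline F\varphi)^*0=\ker\overline F\varphi .
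\]
Cokernels are dual.
\end{proof}

\section{Existence and composition of 2-cokernels}\label{sec:quotients}

For a set $S$ of objects of a semiexact category $\C$, let $W_S$ be the smallest exact class containing the morphisms $0\to X$ with $X\in S$. Put
\[
 q_S\colon\C\longrightarrow\C/S:=\C[W_S^{-1}].
\]

\begin{theorem}\label{thm:quotients}
The category $\C/S$ is semiexact. Precomposition with $q_S$ identifies $\SemiEx(\C/S,\D)$ with the full subcategory of $\SemiEx(\C,\D)$ on the functors that kill $S$.

Every closed class $\V$ satisfies \textup{(H1)}. Up to equivalence, its $2$-kernels are the inclusions of normal subcategories, and its $2$-cokernels are the functors $q_\N$ with $\N$ normal. We have $\Ker q_\N=\N$ for such $\N$. The $2$-cokernels of $\V$ are closed under composition.
\end{theorem}
\begin{proof}
The morphisms inverted by an exact functor form an exact class. So an exact functor inverts $W_S$ if and only if it kills $S$, and the first paragraph follows from Theorem~\ref{thm:localization}.

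Hence an exact functor with codomain $\C$ has the $2$-cokernel $q_S$, where $S$ is its set of values. An exact functor kills $S$ if and only if it kills $\Ker q_S$, so we may replace $S$ by this normal subcategory. If $\N=\Ker F$, then $F$ factors through $q_\N$, and so $\Ker q_\N=\N$. Thus the inclusion of $\N$ is a $2$-kernel of $q_\N$, and $q_\N$ is a $2$-cokernel of that inclusion. All these constructions stay inside a closed class.

For composition it suffices to consider $q_S\colon\C\to\C/S$ followed by $q_{S'}$, where $S'$ is a set of objects of $\C/S$. Since $q_S$ is the identity on objects, $S'$ is also a set of objects of $\C$. The two universal properties show that $q_{S'}q_S$ has the universal property of $q_{S\cup S'}$.
\end{proof}

So a closed class satisfies (H2) exactly when, in each member, a normal subcategory of a normal subcategory is normal.

\section{Composition of 2-kernels}\label{sec:composition}

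\subsection{Saturated subcategories}

Call a full replete subcategory $\N\subseteq\C$ \emph{saturated} if it contains the zero objects and, for every $f\colon X\to Y$,
\[
 Y,\Ker f\in\N\ \Longrightarrow\ X\in\N,
 \qquad
 X,\Coker f\in\N\ \Longrightarrow\ Y\in\N .
\]
In a homological category these are the saturated thick subcategories of \cite[Definition~2.11]{CJMR}. Every normal subcategory is saturated. A saturated subcategory contains the domain of every monomorphism into one of its objects, and dually. In particular it is closed under kernels and cokernels.

Saturation is transitive. Indeed, let $\N$ be saturated in $\M$ and $\M$ in $\C$. If $Y,\Ker f\in\N$, then $X\in\M$. So $f$ is a morphism of $\M$ with the same kernel, and $X\in\N$. The other implication is dual.

\begin{lemma}\label{lem:ex2}
Under \textup{(ex2)}, for every $f\colon X\to Y$ the morphism $\Ncm f\to Y$ has zero kernel, and $X\to\Nim f$ has zero cokernel.
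\end{lemma}
\begin{proof}
Write $f=ge$ with $e=\coker(\ker f)$, and put $e'=\coker(\ker g)$. Then $e'e$ is a cokernel through which $f$ factors, so $\ker(e'e)=\ker f=\ker e$. Hence $e'$ is invertible and $\ker g=0$. The second assertion is dual.
\end{proof}

\begin{proposition}\label{prop:saturated}
In a semiexact category satisfying \textup{(ex2)}, every saturated subcategory is normal. Consequently, a closed class whose members satisfy \textup{(ex2)} satisfies \textup{(H2)}.
\end{proposition}
\begin{proof}
Let $\N$ be saturated, and let $I$ be the ideal of morphisms that factor through an object of $\N$.

\smallskip\noindent\emph{The ideal is admissible.}
Let $f=ba$, where the codomain of $a$ lies in $\N$. Lemma~\ref{lem:ex2} and saturation give $\Ncm a\in\N$. Since $\ker a\le\ker f$, there is an epimorphism $\Ncm a\to\Ncm f$. So $f\in I$ implies $\Ncm f\in\N$, and dually $\Nim f\in\N$.

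Now let $f\in I$, put $u=\ker f$, and suppose $gu\in I$. Then $y=g_*u$ has $|y|\in\N$. The morphism $c_yg$ kills $u$, so it factors through $\Ncm f$ and lies in $I$. Hence $y'=(c_yg)_*1$ has $|y'|\in\N$. The morphism $g$ factors through $y''=c_y^*y'$, and the projection $|y''|\to|y'|$ has kernel object $|y|$. Saturation gives $|y''|\in\N$, so $g\in I$. The other condition is dual. We may therefore form the posets $\Lambda(X)$ of $I$.

\smallskip\noindent\emph{The poset of a normal subobject.}
Let $k$ be a normal subobject of $X$. For a normal subobject $a$ of $|k|$, (ex2) gives $k_*a=ka$, and hence $k^*k_*a=a$. By \eqref{eq:galois}, the map $k_*\colon\Lambda(|k|)\to\Lambda(X)$ is an order embedding. Suppose $x\lesssim k$, and put $u=\ker(c_kx)$. By (ex2), $xu$ is a normal subobject, and it has the form $ka$ with $a$ normal. Also $xu\le x$, and $x\lesssim xu$ by admissibility, because $c_{xu}xu=0$. So $k_*$ is an isomorphism onto $\{\xi\in\Lambda(X)\mid\xi\le[k]\}$.

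\smallskip\noindent\emph{An exact class.}
Let $W$ consist of the morphisms $w$ for which $w_*$, or equivalently $w^*$, is an isomorphism of the posets $\Lambda$. It contains the isomorphisms and is closed under composition. Let $bf=f'a$ with $a,b\in W$, and let $t\colon\Ker f\to\Ker f'$ be the induced morphism. Then
\[
 a^*[\ker f']=f^*b^*[0]=f^*[0]=[\ker f].
\]
Thus $a_*$ maps the elements below $[\ker f]$ isomorphically onto those below $[\ker f']$. By the previous step this map is $t_*$, so $t\in W$. Cokernels are dual, and $W$ is exact.

Finally, $0\to X$ lies in $W$ if and only if $\Lambda(X)$ is a point. This means $1_X\in I$, which by the first step means $X\in\N$. By Theorem~\ref{thm:localization}, $\N$ is the annihilator of the exact functor $\C\to\C[W^{-1}]$.

The last assertion follows from transitivity of saturation and Theorem~\ref{thm:quotients}.
\end{proof}

\subsection{The obstruction \texorpdfstring{$\Pc$}{P}}

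There is at most one nonzero morphism between any two objects of $\Pc$, so kernels and cokernels may be named by their objects. Apart from identities and zero morphisms, $\Pc$ has five morphisms:
\begin{equation}\label{eq:Ptable}
\begin{array}{l|ccccc}
 &K\to U&U\to Y&K\to Y&U\to A&Y\to Z\\\hline
 \text{kernel}&0&0&0&K&U\\
 \text{cokernel}&A&Z&Z&0&0
\end{array}
\end{equation}

\begin{lemma}\label{lem:Pembeds}
If a semiexact category $\C$ fails \textup{(ex2)}, then $\Pc$ or $\Pc\op$ embeds in $\C$.
\end{lemma}
\begin{proof}
By duality we may suppose that $k'$ and $u'$ are kernels and $u'k'\colon K\to Y$ is not a kernel. Put $u=u'_*k'\colon U\to Y$, and write $u'k'=uk$. Since $u\le u'$, the kernel $k'$ is $k$ followed by a monomorphism. So $k$ is a kernel. Put $A=\Coker k$ and $Z=\Coker u=\Coker(uk)$. Then \eqref{eq:Ptable} holds in $\C$, and we obtain an exact functor $\Pc\to\C$.

If any of $K$, $A$, $Z$ were zero, $uk$ would be a kernel. So all five objects are nonzero, all five morphisms are nonzero, and each of them has a nonzero kernel or cokernel. The functor is therefore faithful and conservative.
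\end{proof}

\begin{lemma}\label{lem:Pfails}
Let $\V$ contain every semiexact category that embeds in one of its members. If $\V$ contains $\Pc$ or $\Pc\op$, then the $2$-kernels of $\V$ do not compose.
\end{lemma}
\begin{proof}
Consider the endofunctor of $\Pc$ that sends $K,U,Y$ to $K$, the nonzero morphisms among them to $1_K$, and $A,Z$ to $0$. It is exact by \eqref{eq:Ptable}. Its annihilator $\M=\{0,A,Z\}$ has only identities and zero morphisms. So the endofunctor of $\M$ that fixes $A$ and kills $Z$ is exact. Thus $\{0,Z\}\subseteq\M$ and $\M\subseteq\Pc$ are $2$-kernels in $\V$.

An exact functor on $\Pc$ that kills $Z$ inverts $U\to Y$. It then inverts the induced morphism from $A=\Coker(K\to U)$ to $Z=\Coker(K\to Y)$, and so it kills $A$. Hence $\{0,Z\}$ is not normal in $\Pc$. The case of $\Pc\op$ is dual.
\end{proof}

\section{The homology axiom}\label{sec:homology}

\subsection{The iterated normal factorization}

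Let $f\colon A_0\to H_0$ be a morphism of a semiexact category. Define recursively
\begin{align*}
 K_i&=\Ker(A_i\to H_0),& A_{i+1}&=\Coker(K_i\to A_i),\\
 Z_j&=\Coker(A_0\to H_j),& H_{j+1}&=\Ker(H_j\to Z_j),
\end{align*}
where $A_i\to H_0$ and $A_0\to H_j$ are induced by $f$. Since $A_0\to A_i$ is epic, induction on $j$ shows that $A_i\to H_0$ factors uniquely through a morphism $f_{ij}\colon A_i\to H_j$. We obtain a chain
\begin{equation}\label{eq:chain}
 A_0\to A_1\to A_2\to\cdots\to H_2\to H_1\to H_0
\end{equation}
with composite $f$, in which $f_{ij}$ has kernel $K_i$ and cokernel $Z_j$. Exact functors preserve this construction. The morphism $f$ is a kernel, a cokernel, or normal exactly when $f_{01}$, $f_{10}$, or $f_{11}$, respectively, is invertible.

\begin{lemma}\label{lem:tower}
The morphism $f$ is subnormal if and only if some $f_{ij}$ is invertible. In that case $A_0\to\Nim f$ is also subnormal.
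\end{lemma}
\begin{proof}
If $f_{ij}$ is invertible, then \eqref{eq:chain} exhibits $f$ as subnormal. In this case $Z_j=0$, so $f_{i,j+1}$ is invertible too. This exhibits $A_0\to H_1=\Nim f$ as subnormal.

Conversely, let $f=me$, where $e$ is a composite of cokernels $e_i\colon E_{i-1}\to E_i$ for $1\le i\le a$, and $m$ is a composite of $b$ kernels. As $m$ is monic, $f$ and $e$ have the same objects $A_i$, so $e$ factors through each $A_i$. We show by induction that $A_0\to A_i$ factors through $E_i$ for $i\le a$. Given $E_i\to A_i$, the kernel of $e_{i+1}$ is killed in $H_0$ and so maps into $K_i$. Hence $E_i\to A_{i+1}$ factors through $e_{i+1}$. It follows that $A_a\cong E_a$ under $A_0$. Dually $E_a\cong H_b$ over $H_0$, and $f_{ab}$ is invertible.
\end{proof}

\subsection{Nested quotients}

\begin{proposition}\label{prop:nested}
Let $\C$ satisfy \textup{(ex3w)}, and let $\N\subseteq\M$ be normal subcategories of $\C$. Then $\C/\N$ is the localization of $\C$ at the class $G$ consisting of the kernels with cokernel object in $\N$ and the cokernels with kernel object in $\N$. The induced functor $j\colon\M/\N\to\C/\N$ is an isomorphism onto a normal subcategory.

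Consequently, a closed class whose members satisfy \textup{(ex3w)} satisfies \textup{(H3)}.
\end{proposition}
\begin{proof}
Put $W=W_\N$. A kernel or cokernel inverted by $q_\N$ lies in $G$, because $\Ker q_\N=\N$. Conversely, $I_W$ contains the identities of the objects of $\N$, hence all morphisms into or out of them. So $G\subseteq W$, and $G$ consists of exactly the kernels and cokernels in $W$.

\smallskip\noindent\emph{The class $G$ is sufficient.}
By duality it is enough to treat a restriction $w|_x$ with $w\in G$. It lies in $W$ by Lemma~\ref{lem:exactclass}(ii).

Suppose $w$ is a kernel. Then $w_*x=wm$ for a monomorphism $m$, and $m\circ w|_x=x$. So $w|_x$ is a kernel, and it lies in $G$.

Suppose $w$ is a cokernel. Put $x'=w^*w_*x$, so that $w_*x'=w_*x$, and write $x=x't$. Then $t=\ker(c_xx')$. This lies in $W$ by Lemma~\ref{lem:exactclass}(iii), and hence in $G$. Since $\ker w\le x'$, the composite $wx'$ is nested. By (ex3w) and Lemma~\ref{lem:tower},
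\[
 w|_{x'}=m_1\cdots m_b\,e_a\cdots e_1
\]
with cokernels $e_i$ and kernels $m_i$. The functor $q_\N$ inverts this composite. So $q_\N e_1$ is a monic cokernel and is invertible; inductively every $q_\N e_i$ is invertible. Dually, so is every $q_\N m_i$. All these factors thus lie in $G$, and $w|_x=w|_{x'}\,t$ is a composite of members of $G$.

An exact functor inverts $G$ if and only if it kills $\N$. By Theorem~\ref{thm:localization} we may therefore identify $q_\N$ with $q\colon\C\to\Loc=\C[G^{-1}]$.

\smallskip\noindent\emph{The inverse of $j$.}
Write $\M=\Ker E$. The exact functor $E$ kills $\N$, so it inverts $W$. Let $T\colon\M\to\M/\N$ be the quotient functor, so that $jT=q|_\M$. A member of $G$ with one end in $\M$ is a kernel or cokernel in $\M$, and $T$ inverts it because $T$ is exact and kills $\N$. By the first step, $T$ satisfies (a) and (b) of Lemma~\ref{lem:restriction}.

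Let $\Loc_\M$ be the full subcategory of $\Loc$ on the objects of $\M$. Then $r(\varphi)=T(\varphi;1,1)$ defines a functor $r\colon\Loc_\M\to\M/\N$. By (R2) we have $rjT=T$, and so $rj=1$. The families $j(T(\varphi;x,y))$ and $q(\varphi;x,y)$ both satisfy (R1) and (R2) for the functor $q|_\M$. They agree by uniqueness, and \eqref{eq:restrict} gives $jr=1$.

So $j$ is an isomorphism onto $\Loc_\M$. This is the annihilator of the exact functor induced by $E$ on $\Loc$.

\smallskip\noindent\emph{The axiom \textup{(H3)}.}
By Theorem~\ref{thm:quotients}, we may take $m$ in (H3) to be the inclusion of $\M$ and $e$ to be $q_\N$, with $\N\subseteq\M$ normal in $\C$. Then $em=jT$ is a $2$-cokernel followed by a $2$-kernel.
\end{proof}

\subsection{The obstruction \texorpdfstring{$\Rc$}{R}}

\begin{construction}\label{con:T}
Let $f\colon A_0\xrightarrow{k}Y\xrightarrow{c}H_0$ be a nested composite in a semiexact category $\C$, and suppose that $f$ is not subnormal. In its iterated factorization, let $n$ be the least index with $K_n=0$ and $m$ the least index with $Z_m=0$; either may be $\infty$. Let $\Tc(n,m)$ have as objects the distinct symbols
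\[
 0,\quad Y,\quad A_i\ (i\le n),\quad K_i\ (i<n),\quad H_j\ (j\le m),\quad Z_j\ (j<m),
\]
with $i,j$ finite. Its morphisms are the identities, the zero morphisms, and the canonical morphisms of $\C$ in the following table, where $i<i'$ and $j<j'$, and where $K_n$ and $Z_m$ are read as $0$.
\begin{equation}\label{eq:Ttable}
\begin{array}{l|cc}
 &\text{kernel}&\text{cokernel}\\\hline
 A_i\to A_{i'}&K_i&0\\
 A_i\to H_j&K_i&Z_j\\
 H_{j'}\to H_j&0&Z_j\\
 K_i\to A_i&0&A_{i+1}\\
 H_j\to Z_j&H_{j+1}&0
\end{array}
\qquad
\begin{array}{l|cc}
 &\text{kernel}&\text{cokernel}\\\hline
 K_0\to Y&0&H_0\\
 A_0\to Y&0&Z_0\\
 Y\to H_0&K_0&0\\
 Y\to Z_0&A_0&0\\
 \multicolumn{3}{c}{}
\end{array}
\end{equation}
A composite of two listed morphisms is listed or zero. So $\Tc(n,m)$ is a category with a canonical functor to $\C$. For $n=m=1$ it is $\Rc$, with
\[
 (K,U,A,H,B,Z)=(K_0,A_0,A_1,H_1,H_0,Z_0).
\]
\end{construction}

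\begin{lemma}\label{lem:Tembeds}
In Construction~\ref{con:T} we have $n,m\ge1$. The category $\Tc(n,m)$ is semiexact, with kernels and cokernels as in \eqref{eq:Ttable}, and it embeds in $\C$. If $\C$ satisfies \textup{(ex2)}, then $n=m=1$.
\end{lemma}
\begin{proof}
The left half of the table holds in $\C$ by construction. For example, the kernel of $A_i\to A_{i'}$ lies between those of $A_i\to A_{i+1}$ and $A_i\to H_0$, both of which are $K_i$. Since $\ker c\le k$, we have $k\circ\ker f=\ker c$. Dually, $(\coker f)\circ c=\coker k$. This gives the right half.

If $K_0=0$, then $c$ is invertible and $f$ is a kernel. So $n\ge1$, and dually $m\ge1$. The last assertion now follows from Lemma~\ref{lem:ex2}.

Since $f\ne0$, all objects and morphisms of the chain \eqref{eq:chain} are nonzero. Every other listed morphism is a monomorphism out of a nonzero object or an epimorphism onto one, so it is nonzero too. Every listed morphism has a nonzero kernel or cokernel, except $f_{nm}$ when $n$ and $m$ are finite. That morphism is not invertible by Lemma~\ref{lem:tower}. The functor to $\C$ is therefore faithful and conservative.

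It remains to check the table inside $\Tc(n,m)$. The listed morphisms into $A_i$ come from $K_i$ and from earlier terms of the chain. Those into $H_j$ come from earlier terms of the chain and, if $j=0$, from $Y$. Those into $Y$ come from $K_0$ and $A_0$, and there are none into $K_i$. In each row, the morphisms killed by the given one are exactly those that factor through the stated kernel, and the factorization is unique by faithfulness. The cokernel column is dual.
\end{proof}

\begin{lemma}\label{lem:Rin}
If some member of a hereditary class $\V$ fails \textup{(ex3w)}, then $\Rc\in\V$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Tembeds}, $\V$ contains some $\Tc=\Tc(n,m)$. Define $\pi\colon\Tc\to\Rc$ by fixing $Y$ and the objects of index $0$, and by setting
\[
 A_i\mapsto A_1,\qquad H_j\mapsto H_1,\qquad K_i,Z_j\mapsto0\qquad(i,j\ge1).
\]
A listed morphism whose ends have nonzero images is sent to the nonzero morphism between those images. By \eqref{eq:Ttable}, $\pi$ is an exact functor, and it inverts no $f_{ij}$.

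Let $q$ be the quotient functor of $\Tc$ by $\Ker\pi$. Since $\pi$ factors through $q$, no $qf_{ij}$ is invertible. So $qf$ is a nested composite that is not subnormal. Its indices are $n=m=1$, because $q$ kills $K_1$ and $Z_1$. By Lemma~\ref{lem:Tembeds}, $\Rc$ embeds in $\Tc/\Ker\pi$, which belongs to $\V$.
\end{proof}

\begin{lemma}\label{lem:Rfails}
Let $\V$ satisfy \textup{(H1)} and contain every semiexact category that embeds in one of its members. If $\Rc\in\V$, then $\V$ fails \textup{(H3)}.
\end{lemma}
\begin{proof}
Consider the full subcategories $\N=\{0,Z\}$ and $\M=\{0,A,H,B,Z\}$ of $\Rc$. Define endofunctors $F_1,F_2$ of $\Rc$ and $F_3$ of $\M$ on objects by
\[
\begin{array}{c|ccccccc}
 &K&U&Y&A&H&B&Z\\\hline
 F_1&K&K&K&0&0&0&0\\
 F_2&K&U&U&A&A&A&0\\
 F_3& & & &A&H&H&0
\end{array}
\]
and on morphisms by the rule used for $\pi$. They are exact by \eqref{eq:Ttable}. So the inclusions of $\M=\Ker F_1$ and $\N=\Ker F_2$ are $2$-kernels in $\V$. The functor $F_3$ kills $\N$ and does not invert $w$.

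Let $e$ be a $2$-cokernel in $\V$ of $\N\subseteq\Rc$; then $\Ker e=\N$. As $e$ kills $Z$, it inverts $U\to Y$ and $H\to B$. It also inverts $A\to B$, which is induced by $U\to Y$ on the cokernels of $K\to U$ and $K\to Y$. Hence $e$ inverts $w$.

If (H3) held, we would have $e|_\M\cong m'e'$ with $e'$ a $2$-cokernel and $m'$ a $2$-kernel. Since $m'$ is fully faithful, $e'$ would invert $w$ and have annihilator $\N$. Then $e'$ would be a $2$-cokernel of $\N\subseteq\M$, and $F_3$ would factor through it. So $F_3$ would invert $w$, a contradiction.
\end{proof}

\section{The classification and its consequences}\label{sec:classification}

\begin{theorem}\label{thm:classification}
Let $\V$ be a hereditary class of semiexact categories.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\V$ satisfies \textup{(H2)} if and only if all its members satisfy \textup{(ex2)}, if and only if $\Pc,\Pc\op\notin\V$.
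\item $\V$ satisfies \textup{(H3)} if and only if all its members satisfy \textup{(ex3w)}, if and only if $\Rc\notin\V$.
\item $\V$ is $2$-homological if and only if all its members are homological, if and only if $\Pc,\Pc\op,\Rc\notin\V$.
\end{enumerate}
In each case the second condition implies the first for every closed class.
\end{theorem}
\begin{proof}
In (i), the second condition implies the first by Proposition~\ref{prop:saturated}. The first implies the third by Lemma~\ref{lem:Pfails}, and the third implies the second by Lemma~\ref{lem:Pembeds}. In (ii), the corresponding implications are Proposition~\ref{prop:nested}, Lemma~\ref{lem:Rfails} and Lemma~\ref{lem:Rin}. Since (H1) holds by Theorem~\ref{thm:quotients}, (iii) is the conjunction of (i) and (ii).
\end{proof}

Each of the three properties is therefore enjoyed by a largest hereditary class, in view of the following proposition.

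\begin{proposition}\label{prop:hereditary}
Each of \textup{(ex2)}, \textup{(ex3)} and \textup{(ex3w)} defines a hereditary class.
\end{proposition}
\begin{proof}
An embedding preserves the morphisms $f_{ij}$ and reflects their invertibility. It thus reflects kernels, cokernels, normal morphisms and subnormal morphisms. So each axiom passes to the domain of an embedding.

Let $q\colon\C\to\C/S$ be a quotient. By Theorem~\ref{thm:localization}(iii), applied twice, a composable pair of kernels in $\C/S$ is isomorphic to the image of such a pair in $\C$. With the dual statement, this shows that (ex2) passes to $\C/S$.

A nested composite in $\C/S$ is isomorphic to $q(c_xy)$ with $x\lesssim y$. Put $x_0=x_*x^*y$. Then $x_0\le y$, and $qx_0=(qx)_*(qx)^*qy=qx$ because $qx\le qy$. So the given composite is isomorphic to the image of the nested composite $c_{x_0}y$. Hence (ex3) and (ex3w) pass to $\C/S$.
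\end{proof}

\begin{corollary}\label{cor:largest}
The $2$-category $\HomCat$ is $2$-homological. It contains every $2$-homological class of semiexact categories that is closed under taking domains of embeddings.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:classification} and Proposition~\ref{prop:hereditary}. Let $\V$ be a class as in the second; it need not be closed under quotients. Its members satisfy (ex2) by Lemmas~\ref{lem:Pembeds} and~\ref{lem:Pfails}. If one of them failed (ex3), then $\Rc$ would embed in it by Lemma~\ref{lem:Tembeds}. This contradicts Lemma~\ref{lem:Rfails}.
\end{proof}

\begin{corollary}
The categories satisfying \textup{(ex2)} form a $2$-category with \textup{(H1)} and \textup{(H2)} but not \textup{(H3)}. The categories satisfying \textup{(ex3)} form a $2$-category with \textup{(H1)} and \textup{(H3)} but not \textup{(H2)}.
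\end{corollary}
\begin{proof}
By \eqref{eq:Ttable}, $\Rc$ satisfies (ex2). By \eqref{eq:Ptable}, a kernel followed by a cokernel in $\Pc$ is zero unless one of the two is an identity, so $\Pc$ satisfies (ex3). Now apply Theorem~\ref{thm:classification} and Proposition~\ref{prop:hereditary}.
\end{proof}

The second class contains all small di-exact categories, and so all small semi-abelian categories in the sense of Janelidze, M\'arki and Tholen; see \cite{PV}.

\begin{remark}
One cannot replace (ex3w) by (ex3) in Theorem~\ref{thm:classification}(ii). Adjoin to $\Rc$ an object $Z'$ and a morphism $H\to Z'$ that kills $w$. The new morphism has kernel $w$ and is the cokernel of $w$ and of $U\to H$. The rest of \eqref{eq:Ttable} is unchanged. Every morphism of this semiexact category is subnormal, but the nested composite $U\to B$ is not normal.
\end{remark}

\section{Preabelian categories over a commutative ring}\label{sec:linear}

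\subsection{Linear quotients}

Let $\kk$ be a commutative ring. A \emph{preabelian} category is an additive semiexact category. Let $\PreAb_\kk$ be the $2$-category of $\kk$-linear preabelian categories, exact $\kk$-linear functors and all natural transformations. Closed and hereditary classes in $\PreAb_\kk$ are defined as before, using only linear functors between linear preabelian categories.

In this setting the axioms have classical names. A preabelian category satisfies (ex2) if and only if it is semi-abelian in the sense of Palamodov \cite{KW}. It is homological if and only if it is \emph{quasi-abelian}, that is, cokernels are stable under pullback and kernels under pushout. Indeed, quasi-abelian categories satisfy (ex2) by \cite{KW}. For a nested composite $ck$, write $\coker k=tc$. Then $k=c^*(\ker t)$, so $ck$ is a pullback of $c$ followed by $\ker t$, and (ex3) holds. Conversely, in a homological category cokernels are stable under pullback along kernels \cite[Lemma~2.8]{CJMR}. The pullback of a cokernel $e$ along any $g$ is the pullback of $e\oplus1$ along the graph of $g$, which is a kernel. Pushouts are dual.

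\begin{lemma}\label{lem:linearquotient}
Let $\C\in\PreAb_\kk$ and let $S$ be a set of objects. Then $q_S\colon\C\to\C/S$ is a $1$-cell of $\PreAb_\kk$, and it has the universal property of Theorem~\ref{thm:quotients} there. Every morphism of $\C/S$ is an isomorphism followed by a morphism $q_Sf$.
\end{lemma}
\begin{proof}
Fix an object $D$. The class $\{w\mid w\oplus1_D\in W_S\}$ is exact, because $f\oplus0_D$ has kernel $\Ker f\oplus D$ and cokernel $\Coker f\oplus D$. It contains $0\to X$ for $X\in S$, because $D\to X\oplus D$ is the kernel of a morphism into $X$. So it contains $W_S$, and $W_S$ is closed under direct sums. The localization of an additive category at a class that contains the identities and is closed under finite direct sums is additive, and the localization functor preserves biproducts; see, for example, \cite[Proposition~2.5]{Zhang}.

Multiplication by a scalar is a natural endomorphism of the identity of $\C$, and it extends to $\C/S$. This makes $\C/S$ and $q_S$ linear. The functor induced on $\C/S$ by an exact linear functor preserves biproducts and these endomorphisms, so it is linear.

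Finally, the graph $X\to X\oplus Y$ of $\varphi\colon X\to Y$ is a kernel in $\C/S$. By Theorem~\ref{thm:localization}(iii) it is an isomorphism followed by some $q_Sx$. Now compose with the projection to $Y$.
\end{proof}

Thus a linear preabelian category has the same normal subcategories and quotients in $\PreAb_\kk$ as in $\SemiEx$. Theorem~\ref{thm:quotients} and Propositions~\ref{prop:saturated} and~\ref{prop:nested} therefore hold for closed classes in $\PreAb_\kk$, for every $\kk$.

\subsection{The classification over a field}

Let $\kk$ be a field. The \emph{linearization} $\kk\Sc$ of a pointed category $\Sc$ has as objects the finite direct sums of nonzero objects of $\Sc$. The nonzero morphisms $s\to t$ of $\Sc$ form a basis of $\kk\Sc(s,t)$.

\begin{lemma}\label{lem:linearization}
Let $\Sc$ be $\Pc$, or some $\Tc(n,m)$, or the subcategory $\{0,A,H,B,Z\}$ of $\Rc$. Then $\kk\Sc$ is preabelian and $\Sc\to\kk\Sc$ is exact. For $\D\in\PreAb_\kk$, the linear extension $\kk\Sc\to\D$ of an exact functor $\Phi\colon\Sc\to\D$ is exact. It is an embedding if $\Phi$ is.
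\end{lemma}
\begin{proof}
Each hom-set of $\Sc$ has at most one nonzero element. Hence $\Sc\to\kk\Sc$ preserves kernels and cokernels.

\smallskip\noindent\emph{Resolutions of simple modules.}
We exhaust $\Sc$ by finite full subcategories $\Sc'$ closed under kernels. If $\Sc$ is finite, take $\Sc'=\Sc$. Otherwise take the objects $0$, $Y$, $A_i$ and $K_i$ for $i\le a$, $H_j$ for $j\le b$, and $Z_j$ for $j<b$, where $1\le a\le n$ and $1\le b\le m$ are finite.

Call a nonzero nonidentity morphism of $\Sc'$ irreducible if it is not a composite of two such morphisms. For a nonzero object $s$, let $\rho_s\colon s'\to s$ be the morphism of $\kk\Sc'$ whose components are the irreducible morphisms into $s$. Either $\rho_s$ is a single noninvertible morphism of $\Sc'$, possibly $0\to s$, or it is one of
\[
 A_{i-1}\oplus K_i\to A_i,\qquad Y\oplus H_1\to H_0 .
\]
In these two cases the components are a morphism $g$ and a kernel $x$. Their pullback $\Ker(c_xg)$ is $K_{i-1}$ or $A_0$, respectively, and so is nonzero. In all cases $\rho_s$ has a kernel $s''\to s'$ in $\kk\Sc'$ that is computed from kernels in $\Sc$. It is therefore preserved by the linear extension of any kernel-preserving functor $\Psi$ from $\Sc$ to a $\kk$-linear additive category.

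Finite-dimensional contravariant linear functors on $\kk\Sc'$ are modules over a finite-dimensional algebra without oriented cycles. The projective modules are the representable ones. The simple modules $L_s$ have the minimal projective resolutions
\[
 0\to\Hom(-,s'')\to\Hom(-,s')\to\Hom(-,s)\to L_s\to0 .
\]
So the global dimension is at most $2$. Hence every morphism $h$ of $\kk\Sc'$ has a kernel there, and $h$ together with its kernel gives a projective resolution of $M_h=\Coker\Hom(-,h)$.

\smallskip\noindent\emph{Exactness.}
For $\Psi$ as above and an object $D$ of its codomain, consider the covariant module $N_D=\Hom(D,\Psi-)$. The displayed resolutions show that $\Tor_i(L_s,N_D)=0$ for $i>0$. By induction on length, the same holds with any finite-dimensional module in place of $L_s$. For $M_h$ this says that $\Psi$ preserves the kernel of $h$.

Taking for $\Psi$ the functor $\Sc\to\kk\Sc$ shows that $\kk\Sc$ has kernels. Taking $\Psi=\Phi$ shows that the extension of $\Phi$ preserves them. The same argument applies to $\Sc\op$ and gives the cokernels. Indeed, $\Tc(n,m)\op\cong\Tc(m,n)$. In the other two categories, the only object with two irreducible morphisms out of it is $U\in\Pc$, and one of these is a cokernel.

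\smallskip\noindent\emph{Embeddings.}
Let $\Phi$ be an embedding. Its extension, again written $\Phi$, is faithful, since the hom-spaces between objects of $\Sc$ have dimension at most one. Suppose $\Phi h$ is invertible. Then $h$ is monic, so $M_h$ has projective dimension at most $1$. Also $M_h\otimes N_D=0$ for all $D$.

Suppose $M_h\ne0$, and choose a simple submodule $L_s$. As the global dimension is at most $2$, the projective dimension of $L_s$ is at most $1$. So $s''=0$. Thus $\rho_s$ is a single noninvertible morphism of $\Sc$, and $\Phi\rho_s$ is monic. The vanishing of $\Tor_1$ gives $L_s\otimes N_D=0$. For $D=\Phi s$ this says that $\Phi\rho_s$ is a split epimorphism. So $\Phi\rho_s$ is invertible, contrary to conservativity on $\Sc$. Hence $M_h=0$, and the monomorphism $h$ is invertible.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\kk$ be a field. Theorem~\ref{thm:classification} holds for hereditary classes in $\PreAb_\kk$, with $\kk\Pc$, $(\kk\Pc)\op$ and $\kk\Rc$ as the forbidden categories. In particular, such a class satisfies \textup{(H2)} if and only if its members are semi-abelian in the sense of Palamodov. It is $2$-homological if and only if they are quasi-abelian.
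\end{theorem}
\begin{proof}
We follow the same cycles of implications. The conditions on the members imply (H2) and (H3) by Lemma~\ref{lem:linearquotient}.

By Lemma~\ref{lem:linearization}, the endofunctors in Lemmas~\ref{lem:Pfails} and~\ref{lem:Rfails} extend to exact linear endofunctors of the linearizations. For $\{0,A,Z\}\subseteq\Pc$ this is immediate, as its linearization is semisimple. The annihilators of the extensions are the linearizations of the original annihilators, and the extension of $F_3$ does not invert $w$. An exact functor on $\kk\Pc$ or $\kk\Rc$ restricts to an exact functor on $\Pc$ or $\Rc$. If it kills $Z$, it therefore kills $A$ or inverts $w$, respectively. So the proofs of those two lemmas show that $\kk\Pc$ and its opposite obstruct (H2), and that $\kk\Rc$ obstructs (H3).

If a member of the class fails (ex2), then $\kk\Pc$ or its opposite embeds in it, by Lemmas~\ref{lem:Pembeds} and~\ref{lem:linearization}. If a member fails (ex3w), then some $\kk\Tc(n,m)$ embeds in it, by Lemmas~\ref{lem:Tembeds} and~\ref{lem:linearization}. The functor $\pi$ extends to an exact functor $\kk\Tc(n,m)\to\kk\Rc$. The proof of Lemma~\ref{lem:Rin} then embeds $\Rc$ in a quotient of $\kk\Tc(n,m)$. By Lemma~\ref{lem:linearization}, $\kk\Rc$ belongs to the class.
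\end{proof}

\subsection{Failure over the integers}

The argument of Lemma~\ref{lem:Pfails} needs the objects $A$ and $Z$ to be unrelated inside $\M$. Over $\mathbb Z$, multiplication by a prime can relate them in every additive subcategory. This leads to a counterexample.

\begin{proposition}\label{prop:integers}
There is a hereditary class in $\PreAb_{\mathbb Z}$ that is $2$-homological and has a member failing \textup{(ex2)}.
\end{proposition}
\begin{proof}
Write $M[r]$ for the kernel of multiplication by $r$ on $M$. Call a small abelian category $\A$ \emph{bounded} if, for each object $M$, the chain $M[2]\subseteq M[4]\subseteq\cdots$ becomes constant, with value $tM$ say. Let $\A_\flat$ be the full subcategory on the objects with $2\,tM=0$. It is closed under subobjects and finite sums, and it is reflective, with reflection $M\mapsto M/2\,tM$. So it is preabelian.

The cokernels of $\A_\flat$ are its morphisms that are epic in $\A$. Its kernels are the monomorphisms whose cokernel in $\A$ lies in $\A_\flat$. Hence its cokernels are stable under pullback, and it satisfies (ex3). An exact functor between bounded abelian categories commutes with $t$, so it restricts to an exact functor between these subcategories.

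Let $\V$ be the class of categories equivalent to some $\A_\flat$. When $\A$ is a skeleton of the finitely generated abelian groups, multiplication by $2$ on $\mathbb Z$ is a kernel in $\A_\flat$, but multiplication by $4$ is not. So this member fails (ex2).

\smallskip\noindent\emph{Embeddings.}
Let $\Phi\colon\C\to\A_\flat$ be an additive embedding of a preabelian category. It preserves pullbacks and reflects cokernels, so $\C$ is an additive regular category. We use the following properties of its exact completion $\A'$; see \cite{CV,HKRW}. The category $\A'$ is abelian. It contains $\C$ as a full subcategory closed under subobjects, and each of its objects is a quotient of an object of $\C$. The inclusion preserves kernels and sends cokernels to epimorphisms. Every additive functor from $\C$ to an abelian category with these two properties extends to an exact functor on $\A'$.

Let $E\colon\A'\to\A$ extend $\Phi$. Write an object $M$ of $\A'$ as the cokernel of a monomorphism $i$ of $\C$. If $EM=0$, then $\Phi i$ is invertible, so $M=0$. Thus $E$ is faithful and conservative, and $\A'$ is bounded. Moreover,
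\[
 M\in\A'_\flat\iff EM\in\A_\flat\iff\Phi i\text{ is a kernel in }\A_\flat\iff i\text{ is a kernel in }\C ,
\]
and the last condition says that $M$ is isomorphic to an object of $\C$. So $\C\simeq\A'_\flat$ lies in $\V$.

\smallskip\noindent\emph{Normal subcategories.}
Let $\N$ be saturated in $\A_\flat$, and let $\N'$ be the Serre subcategory of $\A$ that it generates. Since $\N$ is closed under subobjects, $\N'$ consists of the objects with a finite filtration whose factors are quotients of objects of $\N$.

Let $X\subseteq Y$ lie in $\A_\flat$, and suppose that the quotient $Y/X$ in $\A$ is a quotient of $N\in\N$. The pullback $Y'=Y\times_{Y/X}N$ lies in $\A_\flat$. The inclusion factors as $X\to Y'\to Y$, where the first morphism is a kernel with cokernel $N$ and the second is a cokernel with kernel in $\N$. Hence $q_\N$ inverts $X\to Y$, and $X\in\N$ implies $Y\in\N$. By induction along a filtration, both conclusions hold whenever $Y/X\in\N'$.

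Taking $X=0$ gives $\N'\cap\A_\flat=\N$. The Serre quotient $\A/\N'$ is bounded, and $\N$ is the annihilator of the exact functor
\[
 F\colon\A_\flat\longrightarrow(\A/\N')_\flat .
\]
So the saturated and the normal subcategories of $\A_\flat$ coincide.

\smallskip\noindent\emph{Quotients.}
Suppose $F$ inverts $f$. Then $f$ factors in $\A$ as an epimorphism with kernel in $\N$ followed by a monomorphism with cokernel in $\N'$. So $q_\N$ inverts $f$. By the last assertion of Lemma~\ref{lem:linearquotient}, the induced functor $\A_\flat/\N\to(\A/\N')_\flat$ is conservative. Being additive and exact, it is then faithful. So $\A_\flat/\N\in\V$ by the step on embeddings.

Thus $\V$ is hereditary. It satisfies (H1) by Lemma~\ref{lem:linearquotient}, (H2) because saturation is transitive, and (H3) by Proposition~\ref{prop:nested}.
\end{proof}

\begin{remark}
Regarded as a class of semiexact categories, the class $\V$ just constructed is closed and $2$-homological, and it is not contained in $\HomCat$. So the converse implications in Theorem~\ref{thm:classification}(i) and (iii) do not extend from hereditary classes to closed ones.
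\end{remark}

\end{document}
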